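\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\KG}{K_{\mathrm{Gr}}}
\newcommand{\tr}{\operatorname{tr}}

\title{A small-gain theorem for impulsive systems with different impulse time sequences, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study input-to-state stability (ISS) of $n$ interconnected impulsive systems in Banach spaces, each of which jumps at its own times. We prove that the cost of desynchronization is logarithmic in $n$. If the jump map has Lipschitz constant $r<1/(4\log_2n)$ in the Euclidean product norm, then the network is uniformly ISS over all impulse time sequences with sufficiently short gaps, whatever the order and the relative frequencies of the jumps. Conditions based on gains between individual subsystems can require $r<1/\sqrt n$. A second small-gain theorem covers subsystems with exponential ISS-Lyapunov functions of arbitrary rates and individual dwell-time conditions. We show that the logarithm cannot be removed, and we prove a converse: for every linear network with subsystems of bounded dimension, one linear matrix inequality determines the stability margin up to a factor $O(\log n)$. The main tool is a new inequality for the variation of asynchronously sampled signals.
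\end{abstract}

\section{Introduction}

The state of an impulsive system follows a differential equation and is reset at prescribed times. Robustness of such systems to inputs is described by input-to-state stability (ISS) \cite{Son89}. It is usually verified by an ISS-Lyapunov function together with a dwell-time condition \cite{HLT08,DM13,MH20}. For networks, the Lyapunov function is assembled from those of the subsystems by a small-gain theorem \cite{DKMN12,DM13}.

The small-gain theorems of Dashkovskiy and Mironchenko \cite{DM13} assume that all subsystems jump simultaneously. Their paper ends by asking for a theory of networks in which every subsystem has its own impulse times. Such networks were later treated as systems with several jump maps in \cite{DF16,DF17}. Related small-gain theorems for hybrid systems appear in \cite{LNT14,MYL18}, and linear matrix inequalities with one timer per sequence appear in \cite{Ber26}. These results either bound the influence of each subsystem on each other one separately, which discards all cancellations, or use the individual dwell-times.

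The difficulty is already present without continuous dynamics, where the network is an asynchronous iteration. Such an iteration converges for all schedules if the map contracts a weighted maximum norm \cite{BT89}; see \cite{FJ23} for recent refinements. For a matrix $G$ this means $\rho(|G|)<1$, where $\rho$ is the spectral radius and $|G|=(|G_{ij}|)$. By the theorem of Chazan and Miranker \cite{CM69}, this condition is necessary if arbitrary delays are allowed.

In an impulsive network there are no delays, and the condition is not necessary. Exact criteria are known for nonnegative and for symmetric matrices \cite{AKKK92}, and matrices close to symmetric ones are treated in \cite{Koz91}. Kozyakin \cite{Koz90} proved that in general there is no algebraic criterion. To our knowledge, the best Euclidean condition valid for all maps and all schedules has been that the Lipschitz constant is below $1/\sqrt n$, which merely forces contraction in the maximum norm.

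Our aim is to find out how much stability is really lost by desynchronization. We obtain three results.
\begin{enumerate}
\item A jump map with Lipschitz constant $r<1/(4\log_2n)$ makes the network uniformly ISS, provided every subsystem jumps at least once in each interval of length $\theta$ (Theorem~\ref{T1}). For fixed $r\log_2n$ the admissible $\theta$ does not depend on $n$. No lower bound on the time between jumps is needed.
\item The same logarithm governs networks whose subsystems have exponential ISS-Lyapunov functions with rates of any sign and satisfy their own average dwell-time conditions (Theorem~\ref{T2}).
\item For a linear network with jump matrix $G$, let $\nu(G)$ be the infimum of the spectral norms of $G$ under block-diagonal scalings. For scalar subsystems, $\nu(G)<1/(4\log_2n)$ gives ISS for all sufficiently frequent impulses, while $\nu(G)>4.6$ gives instability for some periodic ones. There are unstable networks with $\nu(G)\le4/\ln n$ (Theorem~\ref{T3}).
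\end{enumerate}
Thus a sum of quadratic Lyapunov functions with the right decay rate is necessary and sufficient for every such linear network, up to a logarithmic factor in the rate. By contrast, the condition $\rho(|G|)<1$ can be off by a factor of order $\sqrt n/\log n$.

If every subsystem jumps once per cycle, a logarithm is to be expected from the Rademacher--Menshov inequality and from triangular truncation \cite{KP70}. Oswald \cite{Osw94} used the latter for the cyclic Gauss--Seidel method. The new point here is an estimate that does not deteriorate when some subsystems jump arbitrarily more often than others. To obtain it we run the small-gain argument in a seminorm that counts the oscillations of a trajectory.

Section~\ref{S2} fixes the setting, and Section~\ref{S3} proves the sampling inequality. The small-gain theorems follow in Section~\ref{S4}. Section~\ref{S5} contains the converse and compares different small-gain conditions. Open questions are collected in Section~\ref{S6}.

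\section{Preliminaries}\label{S2}

Let $n\ge2$, and let $X_1,\dots,X_n,U$ be Banach spaces. The space $X=X_1\times\dots\times X_n$, like every product below, carries the norm $\|x\|=(\sum_i\|x_i\|^2)^{1/2}$. Inputs $u:[0,\infty)\to U$ are bounded, piecewise continuous and right-continuous. We write $x^-(t)$ for the left limit and put
\[
\kappa:=4\log_2n .
\]

Let $T=(T_1,\dots,T_n)$ be a family of subsets of $(0,\infty)$ without finite accumulation points. The sets may intersect. Consider the network
\begin{equation}\label{sys}
\begin{cases}
\dot x_i(t)=f_i(x(t),u(t)),& t\notin T_i,\\
x_i(t)=g_i(x^-(t),u^-(t)),& t\in T_i,
\end{cases}
\qquad i=1,\dots,n.
\end{equation}
Subsystems that share their impulse times can be merged, so $n$ may be taken to be the number of different sequences. We assume that $f$ is continuous, that solutions exist on $[0,\infty)$ and are unique, and that
\begin{equation}\label{growth}
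\|f(x,u)\|\le L\|x\|+\chi(\|u\|)
\end{equation}
for some $L\ge0$ and some continuous increasing $\chi$ with $\chi(0)=0$.

\begin{definition}
The network \eqref{sys} is \emph{uniformly exponentially ISS} over a class $\mathcal S$ of families if there are $C,\lambda>0$ such that all solutions with $T\in\mathcal S$ satisfy
\[
\|x(t)\|\le Ce^{-\lambda t}\|x(0)\|+C\chi(\|u\|_\infty),\qquad t\ge0.
\]
\end{definition}

An interval $(a,b]$ that meets every $T_i$ is called a \emph{round}. By $\mathcal S_\theta$ we denote the class of families for which every interval $(t,t+\theta]$ with $t\ge0$ is a round.

The next notion separates the jump dynamics of a subsystem from the coupling.

\begin{definition}
A map $g:X\to X$ is a \emph{$(q,r)$-map} if there are Banach spaces $Y_i$ and a map $h:X\to Y_1\times\dots\times Y_n$ with Lipschitz constant $r$ such that
\[
\|g_i(x)-g_i(x')\|\le q\|x_i-x_i'\|+\|h_i(x)-h_i(x')\|,\qquad x,x'\in X,\quad i=1,\dots,n.
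\]
\end{definition}

Every map with Lipschitz constant $r$ is a $(0,r)$-map. Every $(q,r)$-map has Lipschitz constant at most $q+r$, so simultaneous jumps are contracting if $q+r<1$.

\section{Variation of asynchronously sampled signals}\label{S3}

An \emph{$m$-chain} in a set $I\subset\R$ is a sequence $a_1\le b_1\le a_2\le\dots\le a_m\le b_m$ of points of $I$. For $y:I\to Y_1\times\dots\times Y_n$ define the seminorms
\begin{align*}
[y]_I&:=\sup\frac1{\sqrt m}\sum_{k=1}^m\|y(b_k)-y(a_k)\|,\\
\av y_I&:=\sup\frac1{\sqrt m}\sum_{k=1}^m\Big(\sum_{i=1}^n\|y_i(b_{ik})-y_i(a_{ik})\|^2\Big)^{1/2}.
\end{align*}
The first supremum is over all $m$ and all $m$-chains. In the second, each component $i$ has its own $m$-chain. The first seminorm is built from Chanturia's modulus of variation \cite{Cha74}. It behaves well under Lipschitz maps, while the second behaves well under sampling.

We use three elementary properties, in which $\operatorname{Var}$ is the total variation.
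\begin{enumerate}
\item[(P1)] $[y]_I\le\av y_I\le(\sum_i\operatorname{Var}(y_i)^2)^{1/2}$.
\item[(P2)] If each $y_i$ is a step function with successive values $w_{i1},w_{i2},\dots$, then $\av y_I\le2(\sum_{i,l}\|w_{il}\|^2)^{1/2}$.
\item[(P3)] If $\sigma_i:I'\to I=[a,b]$ are nondecreasing, then $\av{(y_i\circ\sigma_i)_i}_{I'}\le\av y_I$. The same holds with $y_i^-$ in place of $y_i$ on the left, if these limits exist and $y^-(a):=y(a)$.
\end{enumerate}
Indeed, by the Cauchy--Schwarz inequality,
\[
\av y_I^2\le\sup\sum_{i,k}\|y_i(b_{ik})-y_i(a_{ik})\|^2.
\]
This gives (P1). It also gives (P2), because along a chain each step enters at most two nonzero increments. Property (P3) holds because $\sigma_i$ maps chains to chains. For left limits, use $\max\{\sigma_i-\eps,a\}$ and let $\eps\to0$.

The two seminorms are equivalent with a logarithmic constant. The proof combines dyadic chaining with stopping times of the kind used for variation inequalities \cite{PX88}. Only about $\log_2n$ amplitude scales contribute, however long the chains are.

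\begin{lemma}\label{L1}
For every $y:I\to Y_1\times\dots\times Y_n$ we have $\av y_I\le\kappa\,[y]_I$.
\end{lemma}

\begin{proof}
Clearly $\av y_I\le n[y]_I$, and $n\le\kappa$ for $2\le n\le16$. So let $n>16$, and normalize $[y]_I=1$. If all increments of $y$ along an $l$-chain have norm greater than $\eps$, then $l\eps\le\sqrt l$, that is,
\begin{equation}\label{count}
l\le\eps^{-2}.
\end{equation}

Fix $m$ and an $m$-chain for each component. Let $E$ be the finite set of all their points. For a function $z$ on $E$, let $\Lambda(z)$ be the expression under the supremum in the definition of $\av z$, evaluated at these chains. Then $\Lambda$ is a seminorm, and we must show that $\Lambda(y)\le\kappa$. Put
\[
J:=\lceil\log_2n\rceil-3,\qquad \eps_j:=2^{-j-2}\sqrt{n/m},\quad 0\le j\le J.
\]

We construct sets $\{\min E\}=E_{-1}\subset E_0\subset\dots\subset E_J\subset E$. To obtain $E_j$, start with $E_{j-1}$ and scan $E$ from left to right. Add a new point $t$ whenever $\|y(t)-y(t')\|>\eps_j$, where $t'$ is the last point before $t$ that belongs to the current set. The pairs $(t',t)$ of the added points form a chain, so \eqref{count} gives
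\[
|E_j\setminus E_{j-1}|\le\eps_j^{-2}.
\]
Let $y^j(t)$ be the value of $y$ at the last point of $E_j$ not exceeding $t$. By construction $\|y-y^j\|\le\eps_j$ on $E$. We estimate the terms of
\[
y=y^0+\sum_{j=1}^J(y^j-y^{j-1})+(y-y^J).
\]

\emph{The coarse term.} Write $E_0=\{t_0<\dots<t_l\}$, where $l\le\eps_0^{-2}$. Then
\[
\sqrt m\,\Lambda(y^0)\le\sum_i\sum_{k=1}^l\|y_i(t_k)-y_i(t_{k-1})\|
\le\sqrt n\sum_{k=1}^l\|y(t_k)-y(t_{k-1})\|\le\sqrt{nl}\le4\sqrt m .
\]

\emph{The intermediate terms.} The function $y^j-y^{j-1}$ is a step function whose steps begin at the points of $E_j$. It vanishes on the steps that begin in $E_{j-1}$. On each of the other steps its norm is at most $\eps_{j-1}$, and there are at most $\eps_j^{-2}$ of them. By (P2),
\[
\Lambda(y^j-y^{j-1})\le2\eps_{j-1}/\eps_j=4.
\]

\emph{The fine term.} Every increment of every component of $y-y^J$ has norm at most $2\eps_J\le4/\sqrt{nm}$. Hence $\Lambda(y-y^J)\le4$.

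Altogether $\Lambda(y)\le4(J+2)\le\kappa$.
\end{proof}

If $g$ is a $(q,r)$-map, then Lemma~\ref{L1} and the estimate $[h\circ x]_I\le r[x]_I$ give
\begin{equation}\label{gain}
\av{g\circ x}_I\le q\av x_I+\av{h\circ x}_I\le(q+\kappa r)\av x_I .
\end{equation}
By (P3), sampling has gain one in the same seminorm. This is the basis of the small-gain argument.

\section{ISS of interconnected impulsive systems}\label{S4}

\subsection{Small-gain theorem for stabilizing impulses}

In this subsection
\[
\varrho:=q+\kappa r<1,\qquad \eta:=1-\varrho,
\]
and $K\ge1$ is the least integer with $12\varrho^K\le\eta^2$.

\begin{theorem}\label{T1}
Let $g(\cdot,0)$ be a $(q,r)$-map with $q+4r\log_2n<1$. Assume that $g(0,0)=0$ and $\|g(x,u)-g(x,0)\|\le\chi(\|u\|)$. If
\begin{equation}\label{dwell}
26KL\theta<\eta^4,
\end{equation}
then \eqref{sys} is uniformly exponentially ISS over $\mathcal S_\theta$. More precisely, there is $C=C(n,\varrho,L,\theta)$ such that
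\begin{equation}\label{iss}
\|x(t)\|\le8\eta^{-2}\,2^{-t/(K\theta)}\|x(0)\|+C\chi(\|u\|_\infty),\qquad t\ge0 .
\end{equation}
\end{theorem}

We need two lemmas. In both, $g:X\to X$ is a $(q,r)$-map with $\varrho<1$. Since its Lipschitz constant is at most $\varrho$, it has a unique fixed point $x^*$, and
\begin{equation}\label{fix}
\eta\|x-x^*\|\le\|x-g(x)\|,\qquad x\in X.
\end{equation}

Given finite sets $T_i\subset(a,b]$, let $\sigma_i(t)$ be the last point of $T_i\cap(a,t]$, or $a$ if there is none. We call $x:[a,b]\to X$ a \emph{perturbed trajectory} if, for some integrable $v$ and some errors $w_i(t)$,
\[
x_i(t)=x_i(\sigma_i(t))+\int_{\sigma_i(t)}^tv_i\quad(t\in[a,b]),\qquad
x_i(t)=g_i(x^-(t))+w_i(t)\quad(t\in T_i).
\]
The \emph{size} of the perturbation is
\[
\Phi:=2\int_a^b\|v\|+2\Big(\sum_i\sum_{t\in T_i}\|w_i(t)\|^2\Big)^{1/2}.
\]

\begin{lemma}\label{L2}
If $(a,b]$ contains $j\ge0$ disjoint rounds, then every perturbed trajectory satisfies
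\[
\|x(b)-x^*\|\le\eta^{-2}\big(3\varrho^j\|x(a)-x^*\|+\Phi\big).
\]
In particular, if $j=K$, then $\|x(b)-x^*\|\le\frac14\|x(a)-x^*\|+\eta^{-2}\Phi$.
\end{lemma}

\begin{proof}
After a translation, $x^*=0$. Put $x^-(a):=x(a)$ and $w_i(a):=0$. Then
\begin{equation}\label{repr}
x_i(t)=g_i\big(x^-(\sigma_i(t))\big)+\zeta_i(t)+\xi_i(t),\qquad
\xi_i(t):=w_i(\sigma_i(t))+\int_{\sigma_i(t)}^tv_i .
\end{equation}
Here $\zeta_i(t)=x_i(a)-g_i(x(a))$ before the first jump of subsystem $i$, and $\zeta_i(t)=0$ from that jump on.

By (P1), $\av\zeta_{[a,b]}\le2\|x(a)\|$. By (P1) and Minkowski's inequality, the primitive of $v$ has seminorm at most $\int_a^b\|v\|$. Hence (P2) and (P3) give $\av\xi_{[a,b]}\le\Phi$. Since $\xi(a)=0$, also $\|\xi(b)\|\le\Phi$.

Choose $a=a_0<\dots<a_j\le b$ such that each $(a_{l-1},a_l]$ is a round. Put $\omega_l:=\av x_{[a_l,b]}$, which is finite by (P1). From \eqref{repr}, (P3) and \eqref{gain},
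\[
\omega_0\le\varrho\,\omega_0+2\|x(a)\|+\Phi .
\]
For $l\ge1$ and $t\ge a_l$ we have $\zeta(t)=0$ and $\sigma_i(t)>a_{l-1}$ for all $i$. The same argument therefore gives $\omega_l\le\varrho\,\omega_{l-1}+\Phi$. Consequently
\[
\omega_l\le\eta^{-1}\big(2\varrho^l\|x(a)\|+\Phi\big),\qquad 0\le l\le j.
\]

If $j=0$, the claim follows from $\|x(b)\|\le\|x(a)\|+\omega_0$. If $j\ge1$, we evaluate \eqref{repr} at $b$ and use chains with $m=1$:
\[
\|x(b)-g(x(b))\|\le\av{g\circ x}_{[a_{j-1},b]}+\Phi\le\varrho\,\omega_{j-1}+\Phi\le\eta^{-1}\big(2\varrho^j\|x(a)\|+\Phi\big).
\]
Now apply \eqref{fix}.
\end{proof}

A bounded input can cause an error at every jump, and the number of jumps in a round is unbounded. The second lemma removes this obstacle by shortening the schedule. Induction over the set of active components is also used for linear systems in \cite{AKKK92}.

A \emph{path} is a sequence $z^0,\dots,z^m\in X$ together with sets $S_1,\dots,S_m\subset\{1,\dots,n\}$ such that $z_i^k=z_i^{k-1}$ for $i\notin S_k$. Its \emph{support} is $\bigcup_kS_k$. The \emph{error} of step $k$ is the norm of $(z_i^k-g_i(z^{k-1}))_{i\in S_k}$. A path can be viewed as a perturbed trajectory with $v=0$, and then $\Phi$ is at most twice the sum of the errors.

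\begin{lemma}\label{L3}
Let $g(0)=0$. Consider a path whose points have norm at most $R$ and whose errors are at most $\eps>0$. Put $\ell:=1+\ln(1+R/\eps)$. Then there is a path with the same endpoints and the same support whose errors sum to at most $C_n\eps\ell^n$, where $C_n$ depends only on $n$ and $\varrho$.
\end{lemma}

\begin{proof}
We prove the bound $C_s\eps\ell^s$ for supports with at most $s$ elements, by induction on $s$. The case $s=0$ is trivial. Let the support $S$ have $s\ge1$ elements.

Cut the path, from the left, into shortest blocks with support $S$ and a remainder with smaller support. A block without its last step also has smaller support. By the induction hypothesis we may replace the blocks and the remainder, keeping their endpoints and supports, so that each has total error at most
\[
\eps':=(C_{s-1}+1)\eps\ell^{s-1}.
\]

Define $\tilde g_i:=g_i$ for $i\in S$ and $\tilde g_i:\equiv z_i^0$ for $i\notin S$. This is again a $(q,r)$-map. By \eqref{fix} its fixed point $z^*$ satisfies $\|z^0-z^*\|\le2R/\eta$. If we add the complement of $S$ to every $S_k$, we obtain a path for $\tilde g$ with the same errors, in which each block is a round.

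By Lemma~\ref{L2}, a group of $K$ blocks takes the distance $d$ to $z^*$ to at most $d/4+2K\eps'/\eta^2$. Put $j:=\lceil\ell\rceil$, so that $4^{-j}R\le\eps\le\eps'$. After $j$ or more groups the distance to $z^*$ is therefore at most a constant times $\eps'$.

If there are fewer than $jK$ blocks, the total error is at most $jK\eps'$ and we are done. Otherwise, let $z$ be the point reached after $j$ groups. Both $z$ and the endpoint $z^m$ lie within $C'\eps'$ of $z^*$, where $C'$ depends only on $\varrho$. For $z^m$ we use Lemma~\ref{L2}, with no rounds, on the at most $K$ pieces that follow the last complete group.

Replace everything after $z$ by a single step from $z$ to $z^m$ with the set $S$. Its error is at most
\[
\|z^m-\tilde g(z)\|\le\|z^m-z^*\|+\|z-z^*\|\le2C'\eps'.
\]
The total error is now at most $(jK+2C')\eps'\le C_s\eps\ell^s$ for a suitable $C_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
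Fix $T\in\mathcal S_\theta$, a solution $x$ and $a\ge0$. Put
\[
\delta:=\chi(\|u\|_\infty),\qquad R:=\sup_{[a,a+K\theta]}\|x\|.
\]
We claim that for each $b\in(a,a+K\theta]$ there is a perturbed trajectory for $g(\cdot,0)$ with the following properties. It coincides with $x$ at $a$ and at $b$. Every interval $(a+(j-1)\theta,a+j\theta]\subset(a,b]$ is a round for it. Its perturbation has size at most
\begin{equation}\label{Phi}
\Phi_*:=\tfrac1{13}\eta^4R+C'\delta,\qquad C'=C'(n,\varrho,L,\theta).
\end{equation}

If $\delta=0$, then $x$ itself will do, by \eqref{growth} and \eqref{dwell}. Let $\delta>0$. Cut $(a,b]$ at the points $a+j\theta$. Then subdivide further, so that $\int\|f(x,u)\|\le\delta$ on each piece. Since $KL\theta<1$, this requires at most $P:=K+K\theta+R/\delta$ pieces.

On a piece $(\alpha,\beta]$, let $\hat x_i(t)$ be the value of $x_i$ at the last point of $T_i\cap(\alpha,t]$, or at $\alpha$ if there is none. Minkowski's inequality gives
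\[
\|x(t)-\hat x(t)\|\le\int_\alpha^\beta\|f(x,u)\|\le\delta,\qquad t\in[\alpha,\beta].
\]
So the successive values of $\hat x$ form a path whose points have norm at most $R+\delta$ and whose errors are at most $\delta+\varrho\delta\le2\delta$.

Replace this path by the one from Lemma~\ref{L3}, and perform its steps during the first half of the piece. During the second half, move with constant velocity from $\hat x(\beta)$ to $x(\beta)$. Joining the pieces gives a perturbed trajectory with the required endpoints. The rounds are preserved because the supports are. Moreover,
\[
\Phi\le2K\theta(LR+\delta)+4C_n\delta\sqrt P\,\Big(1+\ln\Big(1+\frac{R+\delta}{2\delta}\Big)\Big)^n .
\]
The last term has the form $\delta\psi(R/\delta)$, with $\psi$ continuous and $\psi(s)/s\to0$ as $s\to\infty$. Since $2KL\theta<\eta^4/13$, the claim follows.

Lemma~\ref{L2}, applied for every $b$, gives $R\le\eta^{-2}(3\|x(a)\|+\Phi_*)$. Substituting this into \eqref{Phi} yields
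\[
\Phi_*\le\tfrac14\eta^2\|x(a)\|+2C'\delta .
\]
Using Lemma~\ref{L2} once more, with $K$ rounds, we obtain
\[
\|x(a+K\theta)\|\le\tfrac12\|x(a)\|+2C'\eta^{-2}\delta,\qquad
R\le4\eta^{-2}\|x(a)\|+2C'\eta^{-2}\delta .
\]
Iteration over $a=0,K\theta,2K\theta,\dots$ proves \eqref{iss}.
\end{proof}

\begin{remark}
The dwell-time condition \eqref{dwell} and the transient term in \eqref{iss} involve $n$ only through $\varrho$. The gain $C$ may depend on $n$. Suppose in addition that every interval $(t,t+\theta]$ contains at most $N$ points of $\bigcup_iT_i$. Then Lemma~\ref{L3} is not needed, since $x$ itself has $\Phi\le2K\theta(LR+\delta)+2\sqrt{KN}\,\delta$. In this case $C\le C(\varrho)(\theta+\sqrt N)$.
\end{remark}

\begin{example}
Some bound on $L\theta$ is necessary even if $g=0$. Let $\dot x_1=Lx_2$ and $\dot x_2=Lx_1$, and reset $x_1$ and $x_2$ to zero alternately at times $\theta/2$ apart. From one reset to the next, the surviving component is multiplied by $\sinh(L\theta/2)$. The network is unstable if this factor exceeds $1$, although simultaneous resets would stabilize it for every $\theta$.
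\end{example}

\subsection{Small-gain theorem for exponential ISS-Lyapunov functions}

We now allow each subsystem to be stabilized either by its flow or by its jumps. Let $V_i:X_i\to\R_+$ be continuous, with $\|x_i\|\le V_i(x_i)\le M\|x_i\|$. Assume the dissipative inequalities
\begin{align}
\dot V_i(x_i)&\le-c_iV_i(x_i)+\varphi_i(x,u),\label{V1}\\
V_i(g_i(x,u))&\le e^{-d_i}V_i(x_i)+\|h_i(x)\|+\chi(\|u\|),\label{V2}
\end{align}
where $c_i,d_i\in\R$ and $\dot V_i$ is the upper right Dini derivative along the flow. The map $\varphi:X\times U\to\R_+^n$ is continuous and satisfies $\|\varphi(x,u)\|\le\gamma\|x\|+\chi(\|u\|)$. The map $h:X\to Y_1\times\dots\times Y_n$ has Lipschitz constant $r$, and $h(0)=0$.

Let $N_i(t,s)$ be the number of points of $T_i\cap(s,t]$. Given $\lambda,\mu>0$ and an integer $N\ge1$, consider the families in which each sequence satisfies its own average dwell-time condition \cite{HLT08} and a bound on its frequency:
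\begin{equation}\label{adt}
-d_iN_i(t,s)-(c_i-\lambda)(t-s)\le\mu,\qquad N_i(s+1/\lambda,s)\le N,\qquad t\ge s\ge0 .
\end{equation}
No relation between different sequences is imposed.

\begin{theorem}\label{T2}
Let \eqref{V1} and \eqref{V2} hold, and assume that
\[
\Gamma:=\frac\gamma\lambda+Nr\Big(1+4\Big(\frac L\lambda+2N\Big)\log_2n\Big)\le\frac{e^{-\mu}}3 .
\]
Then \eqref{sys} is uniformly exponentially ISS over the families satisfying \eqref{adt}.
\end{theorem}

\begin{proof}
After rescaling time and enlarging $\chi$ by a constant factor, we may take $\lambda=1$. Put $\delta:=\chi(\|u\|_\infty)$ and $I_l:=[l,l+1]$. Define
\[
W_l:=\Big\|\big(\sup_{I_l}V_i(x_i)\big)_i\Big\|,\qquad
b_{il}:=\int_{I_l}\varphi_i+\sum_{s\in T_i\cap(l,l+1]}\big(\|h_i(x^-(s))\|+\delta\big).
\]
By \eqref{adt}, $e^{-c_i(t-s)-d_iN_i(t,s)}\le e^{\mu-(t-s)}$. Integrating \eqref{V1} and \eqref{V2}, we therefore get
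\begin{equation}\label{conv}
W_k\le e^\mu\Big(Me^{-k}\|x(0)\|+\sum_{l=0}^k\alpha_{k-l}\|(b_{il})_i\|\Big),\qquad \alpha_j:=e^{-\max\{0,j-1\}} .
\end{equation}

On $I_l$ the variation of $x_i$ is at most $\int_{I_l}\|f_i\|+2N\sup_{I_l}\|x_i\|$. So (P1) and \eqref{growth} give $[x]_{I_l}\le(L+2N)W_l+\delta$. By Lemma~\ref{L1},
\[
\Big\|\big(\sup_{I_l}\|h_i(x)\|\big)_i\Big\|\le\|h(x(l))\|+\av{h\circ x}_{I_l}\le rW_l+\kappa r\big((L+2N)W_l+\delta\big).
\]
Hence $\|(b_{il})_i\|\le\Gamma W_l+C\delta$, where $C$ does not depend on the solution or on $T$.

Since $\sum_j\alpha_j<3$, there is $\eps\in(0,1)$ with $\beta:=e^\mu\Gamma\sum_j\alpha_je^{\eps j}<1$. Induction on $k$ in \eqref{conv} gives
\[
W_k\le\frac{e^\mu}{1-\beta}\big(Me^{-\eps k}\|x(0)\|+3C\delta\big).
\]
This proves the theorem, because $\|x(t)\|\le W_k$ on $I_k$.
\end{proof}

\begin{remark}
Theorem~\ref{T2} extends to mild solutions of $\dot x_i=A_ix_i+f_i(x,u)$, where $A_i$ generates a $C_0$-semigroup, as in \cite{DM13}. Assume that $h$ is an $r$-Lipschitz function of outputs $C_1x_1,\dots,C_nx_n$. Here the $C_i$ are linear, $\|C_i\|\le1$, and $\|C_iA_iz\|\le L'\|z\|$ on $D(A_i)$. Between jumps,
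\[
x_i(t)-x_i(s)=A_i\int_s^tx_i+\int_s^tf_i .
\]
So the variation estimate in the proof holds for the outputs, with $L+L'$ in place of $L$. The rest of the proof is unchanged.
\end{remark}

\section{Necessity of the small-gain condition}\label{S5}

\subsection{A converse theorem for linear networks}

Let the $X_i$ be real Euclidean spaces of dimension at most $p$, and let
\[
f(x,u)=Ax+B_1u,\qquad g(x,u)=Gx+B_2u
\]
with bounded linear operators. Define
\[
\nu(G):=\inf\big\{\|DGD^{-1}\|:\ D=\operatorname{diag}(D_1,\dots,D_n)\text{ invertible}\big\}.
\]
For $\beta>0$, the inequality $\nu(G)<\beta$ holds exactly when
\begin{equation}\label{lmi}
G^TPG\prec\beta^2P\quad\text{for some }P=\operatorname{diag}(P_1,\dots,P_n)\succ0 .
\end{equation}
In other words, the Lyapunov function $\sum_ix_i^TP_ix_i$ decays by the factor $\beta^2$ under simultaneous jumps. For the use of this condition in synchronous networks see \cite{OM24}.

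We need two classical results.
\begin{itemize}
\item \emph{Grothendieck's inequality} \cite{Pis12}. There is a constant $\KG<1.783$ such that, for every real matrix $(a_{il})$ and all unit vectors $z_l$ in a real Hilbert space,
\[
\sum_i\Big\|\sum_la_{il}z_l\Big\|\le\KG\max_{s_i,t_l=\pm1}\sum_{i,l}a_{il}s_it_l .
\]
\item \emph{The Berger--Wang theorem} \cite{BW92}. If all products of matrices from a finite set have spectral radius at most $1$, then the norms of the products of length $m$ are $O((1+\eps)^m)$ for every $\eps>0$.
\end{itemize}

\begin{theorem}\label{T3}
\begin{enumerate}
\item[(a)] If $\nu(G)<1/(4\log_2n)$, then the linear network is uniformly exponentially ISS over $\mathcal S_\theta$ for some $\theta>0$.
\item[(b)] If $\nu(G)>1+2\KG\sqrt p$, then for every $\theta>0$ there is a periodic family in $\mathcal S_\theta$ for which the network with $u=0$ has an exponentially growing solution.
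\item[(c)] For every $n\ge2$ and every $s>1/\ln n$ there is a network of scalar subsystems, with $A=0$ and $\|G\|\le\pi s$, that is exponentially unstable when all subsystems jump with the same period and different phases.
\end{enumerate}
\end{theorem}

Part (b) uses a block version of a classical factorization principle. For $p=1$ the following lemma is a consequence of Krivine's theorem on Banach lattices \cite{Kri74}; see also Johnson and Jones \cite{JJ78}. A \emph{sign matrix} is a matrix $\Delta=\operatorname{diag}(\pm I,\dots,\pm I)$ with one sign for each subsystem.

\begin{lemma}\label{L4}
Let $\|\cdot\|_*$ be a norm on $X$ that is invariant under all sign matrices. Then $\nu(H)\le\KG\sqrt p\,\|H\|_*$ for every matrix $H$.
\end{lemma}

\begin{proof}
Let $0<\beta<\nu(H)$. We first show that there is $Z\succeq0$ with $\tr Z=1$ whose diagonal blocks satisfy
\begin{equation}\label{dual}
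(HZH^T)_{ii}\succeq\beta^2Z_{ii},\qquad i=1,\dots,n.
\end{equation}
Otherwise, the compact convex set of tuples $((HZH^T-\beta^2Z)_{ii})_i$ can be strictly separated from the cone of positive semidefinite tuples. This gives a block-diagonal $P\succeq0$ with $H^TPH\prec\beta^2P$. Then $P\succ0$, and so $\nu(H)<\beta$, a contradiction.

Write $Z=CC^T$ with $C$ square, and let $C_j$ be the $j$th block row of $C$. Let $\mathcal E_j\subset X_j$ be the image of the Euclidean unit ball under $C_j$. By the singular value decomposition, $C_j=\sum_\alpha e_{j\alpha}z_{j\alpha}^T$, with at most $p$ orthonormal vectors $z_{j\alpha}$ and $e_{j\alpha}=C_jz_{j\alpha}$. Hence $\sum_\alpha\pm e_{j\alpha}\in\sqrt p\,\mathcal E_j$ for every choice of signs.

Let $x$ maximize $\|\cdot\|_*$ on $\mathcal E_1\times\dots\times\mathcal E_n$, and note that $x\ne0$. Choose $\phi$ of dual norm one with $\phi^Tx=\|x\|_*$. By \eqref{dual} and Grothendieck's inequality,
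\[
\beta\|x\|_*\le\beta\sum_i\|C_i^T\phi_i\|
\le\sum_i\Big\|\sum_{j,\alpha}(\phi_i^TH_{ij}e_{j\alpha})z_{j\alpha}\Big\|
\le\KG\,\phi^T\Delta Hy
\]
for some sign matrix $\Delta$ and some $y$ with all $y_j\in\sqrt p\,\mathcal E_j$. The right side is at most $\KG\sqrt p\,\|H\|_*\|x\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) Choose $D$ with $\|DGD^{-1}\|<1/\kappa$. Apply Theorem~\ref{T1} with $q=0$ and the norms $\|D_ix_i\|$.

(b) Put $H:=G-I$. For $S\subset\{1,\dots,n\}$ let $\Pi_S$ be the projection onto the components in $S$. A simultaneous jump of these components is given by
\[
M_S:=I+\Pi_SH .
\]
Suppose that every product of the $M_S$ has spectral radius at most $1$. For a sign matrix $\Delta=\Pi_S-\Pi_{S^c}$ we have $\Delta H=M_S-M_{S^c}$. By the Berger--Wang theorem, for each $\beta>2$ the norm
\[
\|x\|_*:=\sup_{m\ge0}\ \max_{\Delta_0,\dots,\Delta_m}\beta^{-m}\|\Delta_mH\cdots\Delta_1H\Delta_0x\|
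\]
is finite. It is invariant under sign matrices, and $\|H\|_*\le\beta$. Lemma~\ref{L4} then gives
\[
\nu(G)\le1+\nu(H)\le1+2\KG\sqrt p,
\]
contrary to the assumption. Hence some product $W$ of the $M_S$ has $\rho(W)>1$.

We still have to arrange that every subsystem jumps. Let $\mathcal J_j$ be the linear span of the products that contain a factor $M_S$ with $j\in S$. It is an ideal in the algebra generated by the $M_S$. If $j\notin S$, then
\[
M_S-I=M_{S\cup\{j\}}-M_{\{j\}}\in\mathcal J_j .
\]
So either $W\in\mathcal J_j$ or, by telescoping, $W-I\in\mathcal J_j$. In both cases $W(W-I)\in\mathcal J_j$. Therefore $Q:=W^n(W-I)^n$ is a linear combination of finitely many products $W'$, in each of which every subsystem jumps.

Summing over the eigenvalues $\lambda$ of $W$ with multiplicity, we have
\[
\tr(W^mQ)=\sum_\lambda\lambda^{m+n}(\lambda-1)^n .
\]
This sequence is unbounded in $m$. Indeed, its generating function has a pole at $1/\lambda$ for each eigenvalue with $|\lambda|>1$. So $\tr(W^mW')$ is unbounded for one of the products $W'$, and hence $\rho(W^mW')>1$ for some $m$.

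Apply the factors of $W^mW'$ periodically at the times $\tau,2\tau,\dots$. As $\tau\to0$, the monodromy matrix tends to $W^mW'$. For small $\tau$ it has spectral radius greater than $1$, and the family belongs to $\mathcal S_\theta$.

(c) We use the standard extremal matrix for triangular truncation \cite{KP70}. Let $G_{ij}=s/(i-j)$ for $i\ne j$, and $G_{ii}=0$. This is a Toeplitz matrix whose symbol is bounded by $\pi s$, so $\|G\|\le\pi s$. Write $G=G_0-G_0^T$, where $G_0$ is strictly lower triangular with nonnegative entries.

Let $T_i=\{(l+i/n)\theta:l=0,1,\dots\}$. One period maps $x$ to $-\Psi x$, where $\Psi:=(I-G_0)^{-1}G_0^T$ has nonnegative entries. Every row sum of $G_0+G_0^T$ is at least $\beta:=s\ln n>1$. With $\mathbf 1=(1,\dots,1)^T$ it follows that, componentwise,
\[
G_0^T\mathbf 1\ge\beta\mathbf 1-G_0\mathbf 1\ge\beta(I-G_0)\mathbf 1 .
\]
Since $(I-G_0)^{-1}$ has nonnegative entries, $\Psi\mathbf 1\ge\beta\mathbf 1$. Hence $\Psi^m\mathbf 1\ge\beta^m\mathbf 1$ for all $m$.
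\end{proof}

Define the \emph{stability margin} $s(G)$ as the supremum of all $s$ with the following property: for each $s'\in[0,s)$, the network with jump matrix $s'G$ is uniformly exponentially ISS over some class $\mathcal S_\theta$. Theorem~\ref{T3} gives the following, with the convention $1/0=\infty$.

\begin{corollary}
For every linear network,
\[
\frac1{4\,\nu(G)\log_2n}\le s(G)\le\frac{1+2\KG\sqrt p}{\nu(G)} .
\]
For scalar subsystems the inequality \eqref{lmi} thus determines $s(G)$ within the factor $19\log_2n$. Both bounds are attained up to constants with $A=0$: the lower one by the matrix in Theorem~\ref{T3}(c), and the upper one by $G=I$.
\end{corollary}

\subsection{Relations between different types of small-gain conditions}

\emph{Gains between subsystems.} Let the subsystems be scalar and $A=0$. A sufficient condition that uses only the gains $|G_{ij}|$ must fail when $\rho(|G|)\ge1$, because the synchronous network with jump matrix $|G|$ is then not ISS. Let $n$ be a power of two, and let $G$ be $s/\sqrt n$ times a Hadamard matrix. Any such condition requires $s<1/\sqrt n$. Theorem~\ref{T1} requires only $s<1/(4\log_2n)$.

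\emph{Other norms.} For scalar linear subsystems the Euclidean norm plays no special role. By Lemma~\ref{L4} and Theorem~\ref{T3}(a), it suffices that $\|G\|_*<1/(\KG\kappa)$ in any norm that depends only on the absolute values of the coordinates.

\emph{Delays.} Let $f=0$ and $u=0$. Suppose that at $t\in T_i$ subsystem $i$ uses an older state $x^-(\tau_i(t))$, where $0<\tau_i(t)\le t$ and $\tau_i$ is nondecreasing. Call an interval a round if, for each $i$, it contains some $t\in T_i$ together with $\tau_i(t)$.

The proof of Lemma~\ref{L2} then applies on $[0,b]$, with $\sigma_i$ in \eqref{repr} replaced by the corresponding reading time. So $q+\kappa r<1$ still gives convergence whenever every $T_i$ is unbounded and $\tau_i(t)\to\infty$. The necessity of $\rho(|G|)<1$ in \cite{CM69} is therefore due to readings that mix different times or arrive out of order.

\emph{Lyapunov functions for simultaneous jumps.} The Lipschitz condition in Theorem~\ref{T1} cannot be replaced by the decay condition $\|g(x,0)\|\le r\|x\|$. For scalar subsystems with $f=0$ and $u=0$, the latter gives convergence if $r<1/\sqrt n$, by the maximum norm. The next example shows that this order is optimal.

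\begin{example}
Put $\beta:=2^{1/n}$. For $l\ge0$ define $x^l\in\R^n$ by $x^l_j:=\beta^{l'}$, where $l'$ is the largest integer with $l'\le l$ and $l'\equiv j\pmod n$. Then $x^{l+n}=2x^l$ and $\|x^l\|\ge\beta^l\sqrt n/2$. The vectors $x^0,\dots,x^{n-1}$ lie on different rays.

Choose Lipschitz, positively homogeneous functions $\psi_0,\dots,\psi_{n-1}$ with $0\le\psi_l(x)\le\|x\|$ and $\psi_l(x^l)=\|x^l\|$, no two of which are positive at the same point. Put
\[
g_{l+1}(x):=\beta^{l+1}\psi_l(x)/\|x^l\|,\qquad 0\le l<n.
\]
Then $\|g(x)\|\le3\|x\|/\sqrt n$ for all $x$. Nevertheless, jumps in cyclic order produce the sequence $x^0,x^1,\dots$, which doubles in every round.
\end{example}

\section{Concluding remarks and open questions}\label{S6}

We have proved small-gain theorems for impulsive networks with different impulse time sequences. For stabilizing impulses, the largest Lipschitz constant of the jump map that guarantees ISS for all sufficiently frequent sequences lies between $1/(4\log_2n)$ and $\pi/\ln n$. For linear networks with subsystems of bounded dimension, the condition is also necessary up to a factor $O(\log n)$.

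Several questions remain. We have not optimized the constants, and our condition improves on $1/\sqrt n$ only when $n$ is about two thousand or more. The sharp asymptotic constant is unknown. We also do not know the optimal dependence of the gain in \eqref{iss} on $n$, or of the bound in Theorem~\ref{T3}(b) on $p$.

The unstable families constructed in Theorem~\ref{T3}(b) may contain simultaneous jumps, so pairwise disjoint sequences would require a different converse. Finally, Theorem~\ref{T1} concerns Lipschitz coupling and vector fields of linear growth. Versions for unbounded generators and for nonlinear moduli of continuity are open.

\begin{thebibliography}{99}

\bibitem{AKKK92} E.~A. Asarin, V.~S. Kozyakin, M.~A. Krasnosel'skii, and N.~A. Kuznetsov, \emph{Stability Analysis of Desynchronized Discrete Systems} (in Russian), Nauka, Moscow, 1992.

\bibitem{Ber26} J. Berberich, A robust control architecture for multirate systems and their interconnections, arXiv:2610.32372, 2026.

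\bibitem{BW92} M.~A. Berger and Y. Wang, Bounded semigroups of matrices, \emph{Linear Algebra Appl.} 166 (1992), 21--27.

\bibitem{BT89} D.~P. Bertsekas and J.~N. Tsitsiklis, \emph{Parallel and Distributed Computation: Numerical Methods}, Prentice-Hall, 1989.

\bibitem{Cha74} Z.~A. Chanturia, The modulus of variation of a function and its application in the theory of Fourier series, \emph{Dokl. Akad. Nauk SSSR} 214 (1974), 63--66.

\bibitem{CM69} D. Chazan and W. Miranker, Chaotic relaxation, \emph{Linear Algebra Appl.} 2 (1969), 199--222.

\bibitem{DF16} S. Dashkovskiy and P. Feketa, Input-to-state stability of impulsive systems with different jump maps, arXiv:1605.08632, 2016.

\bibitem{DF17} S. Dashkovskiy and P. Feketa, Input-to-state stability of impulsive systems and their networks, \emph{Nonlinear Anal. Hybrid Syst.} 26 (2017), 190--200.

\bibitem{DKMN12} S. Dashkovskiy, M. Kosmykov, A. Mironchenko, and L. Naujok, Stability of interconnected impulsive systems with and without time delays, using Lyapunov methods, \emph{Nonlinear Anal. Hybrid Syst.} 6 (2012), 899--915.

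\bibitem{DM13} S. Dashkovskiy and A. Mironchenko, Input-to-state stability of nonlinear impulsive systems, \emph{SIAM J. Control Optim.} 51 (2013), 1962--1987; arXiv:1212.5481.

\bibitem{FJ23} H.~R. Feyzmahdavian and M. Johansson, Asynchronous iterations in optimization: new sequence results and sharper algorithmic guarantees, arXiv:2109.04522, 2021.

\bibitem{HLT08} J.~P. Hespanha, D. Liberzon, and A.~R. Teel, Lyapunov conditions for input-to-state stability of impulsive systems, \emph{Automatica} 44 (2008), 2735--2744.

\bibitem{JJ78} W.~B. Johnson and L. Jones, Every $L_p$ operator is an $L_2$ operator, \emph{Proc. Amer. Math. Soc.} 72 (1978), 309--312.

\bibitem{Koz90} V.~S. Kozyakin, Algebraic unsolvability of problem of absolute stability of desynchronized systems, \emph{Autom. Remote Control} 51 (1990), 754--759; revised version arXiv:1301.5409.

\bibitem{Koz91} V.~S. Kozyakin, On the stability of linear desynchronized systems with asymmetric matrices, \emph{Autom. Remote Control} 52 (1991), 928--933.

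\bibitem{Kri74} J.-L. Krivine, Th\'eor\`emes de factorisation dans les espaces r\'eticul\'es, \emph{S\'eminaire Maurey--Schwartz 1973--1974}, expos\'es 22--23.

\bibitem{KP70} S. Kwapie\'n and A. Pe\l czy\'nski, The main triangle projection in matrix spaces and its applications, \emph{Studia Math.} 34 (1970), 43--68.

\bibitem{LNT14} D. Liberzon, D. Ne\v si\'c, and A.~R. Teel, Lyapunov-based small-gain theorems for hybrid systems, \emph{IEEE Trans. Automat. Control} 59 (2014), 1395--1410.

\bibitem{MH20} J.~L. Mancilla-Aguilar and H. Haimovich, Uniform input-to-state stability for switched and time-varying impulsive systems, \emph{IEEE Trans. Automat. Control} 65 (2020), 5028--5042.

\bibitem{MYL18} A. Mironchenko, G. Yang, and D. Liberzon, Lyapunov small-gain theorems for networks of not necessarily ISS hybrid systems, \emph{Automatica} 88 (2018), 10--20.

\bibitem{OM24} R. Ofir and M. Margaliot, A networked small-gain theorem based on discrete-time diagonal stability, arXiv:2411.03380, 2024.

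\bibitem{Osw94} P. Oswald, On the convergence rate of SOR: a worst case estimate, \emph{Computing} 52 (1994), 245--255.

\bibitem{Pis12} G. Pisier, Grothendieck's theorem, past and present, \emph{Bull. Amer. Math. Soc.} 49 (2012), 237--323.

\bibitem{PX88} G. Pisier and Q. Xu, The strong $p$-variation of martingales and orthogonal series, \emph{Probab. Theory Related Fields} 77 (1988), 497--514.

\bibitem{Son89} E.~D. Sontag, Smooth stabilization implies coprime factorization, \emph{IEEE Trans. Automat. Control} 34 (1989), 435--443.

\end{thebibliography}

\end{document}
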